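\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\val}{val}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\rest}{\mathbin{\restriction}}

\title{Strong partial isomorphism is not transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Two structures are strongly $\kappa$-partially isomorphic if they admit a $\kappa$-back-and-forth set in which every chain of length $<\kappa$ has an upper bound. A problem going back to Dickmann and Kueker asks whether this relation is elementary equivalence in some logic, or even whether it is transitive. We prove in ZFC that it is not transitive for any uncountable regular $\kappa$. We first show that a winning strategy in the Ehrenfeucht--Fra\"iss\'e game of length $\kappa$ can be unfolded into a closed back-and-forth set, once pure sets of suitable sizes have been added to the structures. We then build structures for which player~II wins this game, although no back-and-forth set is even countably closed. The examples have a finite relational vocabulary when the partial isomorphisms are required to have size $<\kappa$. We also give examples, in a larger vocabulary, for isomorphisms between substructures of arbitrary size.
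\end{abstract}

\maketitle

\section{Introduction}

The back-and-forth method was first used to prove that certain countable structures are isomorphic, but it has long been of equal importance for structures which are not. Recall that $M$ and $N$ are \emph{partially isomorphic} if there is a nonempty set of partial isomorphisms between them, each of which can be extended within the set so as to cover any given element of either structure. For countable structures this is the same as being isomorphic. In general, by a theorem of Karp \cite{karp}, it is the same as being elementarily equivalent in $\mathcal L_{\infty\omega}$.

To construct an isomorphism between structures of uncountable size $\kappa$, one must also be able to pass limit stages. This leads to the relation $\simeq_{\kappa,\kappa}$ of \emph{strong $\kappa$-partial isomorphism}, which asks for a back-and-forth set in which chains of length $<\kappa$ have upper bounds. It implies isomorphism for structures of size $\leq\kappa$, and it is what the usual uniqueness proofs for saturated models and for $\eta_\alpha$-sets actually establish.

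It is natural to look for an analog of Karp's theorem, that is, for a logic whose elementary equivalence relation is $\simeq_{\kappa,\kappa}$. This problem goes back to work of Dickmann \cite{dickmann} and Kueker \cite{kueker} from 1975. A necessary condition is that $\simeq_{\kappa,\kappa}$ be transitive, and to our knowledge even this has remained open; see \cite{vv,svv}. The difficulty is that a chain of compositions of partial isomorphisms need not arise from two chains of factors.

Most of the work on the problem compares $\simeq_{\kappa,\kappa}$ with the Ehrenfeucht--Fra\"iss\'e game of length $\kappa$. The existence of a winning strategy for player~II in this game is a transitive relation, which Karttunen \cite{karttunen} connected with infinitely deep languages. A closed back-and-forth set provides a winning strategy of a special kind, one which consults the current position and ignores the history. V\"a\"an\"anen and Veli\v ckovi\'c showed in \cite{vv} that for $\kappa=\omega_1$ the two notions agree on structures of size at most $2^{\aleph_0}$, so that transitivity holds among such structures. In the other direction, Shelah, V\"a\"an\"anen and Veli\v ckovi\'c \cite{svv} obtained by forcing a model of CH in which the two notions differ for a pair of structures of size $\aleph_2$.

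In this article we prove in ZFC that $\simeq_{\kappa,\kappa}$ is not transitive, for every uncountable regular $\kappa$ (Theorem~\ref{thm:main}). Hence it is not the elementary equivalence relation of any logic. We also separate it from the game in ZFC, using structures which are larger than those of \cite{svv}.

A related passage from strategies to tactics appears in the work of Coskey and Schlicht \cite{cs} on Choquet games of length $\kappa$. They unfold a winning strategy for player~II along the tree ${}^{<\kappa}\kappa$, and use the resulting representation of the space to replace a strategy in their dynamic game by a tactic. The tree is wide enough because their spaces have weight $\leq\kappa$. We carry out a similar unfolding for the Ehrenfeucht--Fra\"iss\'e game, where it requires that player~II have as many incompatible answers as player~I has moves. This requirement is not transitive, since an intermediate structure may supply answers which neither of the outer structures has. The main task is then to find a pair of structures for which a shortage of answers really does rule out a closed back-and-forth set.

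The sections are arranged as follows. In the second section we give the definitions and prove the unfolding theorem. In the third we construct two structures for which player~II wins the game of length $\kappa$. In the fourth we show that these structures have no countably closed back-and-forth set, even after a pure set of size $\kappa$ is added to each, and we deduce the main theorem. Up to that point the members of a back-and-forth set are required to be generated by fewer than $\kappa$ elements, as positions in the game are. In the last section we remove this requirement, at the cost of enlarging the vocabulary.

\section{Back-and-forth sets and long games}

In this section we recall the two notions of equivalence, and show how to pass from the weaker to the stronger by adding pure sets. The following conventions are in force throughout.
\begin{itemize}
\item $\kappa$ is an uncountable regular cardinal. Nothing is assumed about cardinal arithmetic.
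\item Vocabularies consist of relation symbols and unary function symbols.
\item A \emph{partial isomorphism} is an isomorphism between substructures, which may be empty. It is \emph{small} if its domain is generated by fewer than $\kappa$ elements. In a relational vocabulary this just means that it has size $<\kappa$.
\end{itemize}

\begin{defn}
  A \emph{$\kappa$-back-and-forth set} for $M$ and $N$ is a nonempty set $I$ of small partial isomorphisms from $M$ to $N$ with the following property: if $f\in I$, and $X\subset M$ and $Y\subset N$ have size $<\kappa$, then some $f'\in I$ extends $f$ and satisfies $X\subset\dom f'$ and $Y\subset\ran f'$.

  For a cardinal $\lambda\leq\kappa$, we write $M\simeq_{\kappa,\lambda}N$ if there is such a set $I$ in which every increasing chain of length $<\lambda$ has an upper bound.
\end{defn}

One may ask instead that $I$ contain the union of each such chain. Our positive results give closure under unions and our negative results exclude upper bounds, so they apply to either definition.

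\begin{defn}
  The game $\EF_\kappa(M,N)$ has $\kappa$ rounds. In each round player~I chooses an element of one of the structures and player~II chooses an element of the other. Player~II \emph{wins} if the resulting set of pairs is contained in a partial isomorphism from $M$ to $N$.
\end{defn}

If $M\simeq_{\kappa,\kappa}N$, then player~II wins by staying inside the back-and-forth set. We now prove a partial converse. For a set $X$, let $M\oplus X$ denote the disjoint union of $M$ and $X$, where $X$ interprets a new unary predicate, no other relation holds of a tuple meeting $X$, and all functions fix $X$ pointwise.

The proof resembles the tree constructions of \cite{cs}. The device of recording the moves of player~I in pairwise incompatible answers is also familiar from \cite{foreman} and \cite{vv}. Here the answers are supplied by the pure sets.

\begin{thm}[cf.\ {\cite[\S\S3--4]{cs}}]\label{thm:unfold}
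  Suppose that player~II has a winning strategy in $\EF_\kappa(M,N)$. Let $K$ and $\Theta$ be sets with $|K|=\kappa$ and $|\Theta|\geq\kappa+|M|+|N|$. Then there is a $\kappa$-back-and-forth set for $M\oplus\Theta$ and $N\oplus K$ which is closed under unions of chains of length $<\kappa$.
\end{thm}

\begin{proof}
  Let $D$ be the disjoint union of $M$, $N$, $\Theta$ and $K$, so that $|D|=|\Theta|$. For $k\in{}^{<\kappa}D$, consider the partial run in which player~I plays, in order, those entries of $k$ which lie in $M$ or $N$, and player~II follows her strategy. Let $\varphi_k$ be the partial isomorphism generated by this run.

  We also define partial injections $e_k$ from $\Theta$ to $K$, each of size $<\kappa$. Let $e_\emptyset=\emptyset$, and take unions at limit lengths. Given $e_k$, choose a point $c_k\in K\smallsetminus\ran e_k$ and an injection $a\mapsto\theta_{k,a}$ from $D$ into $\Theta\smallsetminus\dom e_k$. To form $e_{k^\smallfrown a}$, first add the pair $(\theta_{k,a},c_k)$ to $e_k$. If $a\in\Theta\cup K$ and $a$ is not yet in the domain or range, add one more pair so that it is.

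  Now let $f_k=\varphi_k\cup e_k$ and $I=\{f_k\mid k\in{}^{<\kappa}D\}$. Each $f_k$ is a small partial isomorphism which covers all entries of $k$, and the map $k\mapsto f_k$ is monotone and continuous at limits. Since any sequence of length $<\kappa$ can be appended to $k$, it follows that $I$ is a $\kappa$-back-and-forth set.

  Suppose that $k$ and $k'$ are incomparable, say $j^\smallfrown a\subset k$ and $j^\smallfrown a'\subset k'$ with $a\neq a'$. Then $c_j$ has different preimages under $f_k$ and $f_{k'}$, so neither map extends the other. Hence if the maps $f_{k_i}$ form a chain of length $<\kappa$, then the nodes $k_i$ are pairwise comparable. Their union $k$ has length $<\kappa$, and $\bigcup_i f_{k_i}=f_k\in I$.
\end{proof}

\section{A pair of equivalent structures}

In this section we construct structures $M_0$ and $M_1$ such that player~II wins $\EF_\kappa(M_0,M_1)$. Informally, her task will be to build a function on $\kappa$ which, from some point on, dominates each function named by player~I. The structures record these obligations only up to finitely many errors.

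We define cardinals $\nu_\alpha$ and $\lambda_\alpha$ for $\alpha<\kappa$ by the recursion
\[\nu_\alpha=\kappa+\sup_{\beta<\alpha}\lambda_\beta,\qquad\lambda_\alpha=(\nu_\alpha^{\,\kappa})^+ .\]
Thus the $\lambda_\alpha$ form a strictly increasing sequence of regular cardinals above $2^\kappa$. For $\gamma<\kappa$ let
\[\Pi_\gamma=\prod_{\gamma\leq\alpha<\kappa}\lambda_\alpha\]
with the pointwise order $\leq$. Let $Q=\bigcup_{\gamma<\kappa}\Pi_\gamma$, and for $q\in\Pi_\gamma$ write $\gamma(q)=\gamma$. The zero function in $\Pi_\gamma$ is denoted by $o_\gamma$. We preorder $Q$ by letting $p\sqsubseteq q$ if and only if
\[\gamma(p)\leq\gamma(q)\quad\text{and}\quad p(\alpha)\leq q(\alpha)\text{ for all but finitely many }\alpha\geq\gamma(q).\]
Every subset of $Q$ of size $<\kappa$ has an upper bound, obtained by taking pointwise suprema on a common final segment of $\kappa$.

Next let $\Omega=\{(\alpha,i)\mid\alpha<\kappa,\ i<\lambda_\alpha\}$. For $w\subset\Omega$, \emph{column $\alpha$} of $w$ is the set $\{i\mid(\alpha,i)\in w\}$. We say that $w$ \emph{lies below $\alpha$} if all of its columns from $\alpha$ on are empty. Let $W$ consist of those $w\subset\Omega$ which have finite columns and lie below some $\alpha<\kappa$. This is an abelian group under symmetric difference, which we write as $+$. For $q\in Q$ let
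\begin{align*}
  X_q&=\{(\alpha,i)\in\Omega\mid\alpha\geq\gamma(q)\text{ and }i<q(\alpha)\},\\
  N_q&=\{w\in W\mid\text{all columns }\alpha<\gamma(q)\text{ of }w\text{ are empty, and }w\cap X_q\text{ is finite}\}.
\end{align*}
Then $N_q$ is a subgroup of $W$, and we write $[w]_q$ for the coset $w+N_q$. The columns $\alpha<\gamma(q)$ of such a coset are well defined. Moreover,
\begin{equation}\label{eq:monotone}
  p\sqsubseteq q\quad\text{implies}\quad N_q\subset N_p .
\end{equation}
Indeed, if $w\in N_q$, then $w\cap(X_p\smallsetminus X_q)$ is confined to finitely many columns, and each column of $w$ is finite.

We obtain two structures from this inverse system by the standard method of comparing even sets with odd sets; compare the construction in \cite{svv}. For $\varepsilon\in\{0,1\}$ let
\[T^\varepsilon_q=\{[w]_q\mid w\in W\text{ and every column }\alpha<\gamma(q)\text{ of }w\text{ has size}\equiv\varepsilon\bmod 2\}.\]
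Then $T^0_q$ is a group, whose zero we denote by $0_q$, and $T^1_q$ is a coset of it in $W/N_q$. We call these sets \emph{sorts}, and regard the sorts for distinct $q$ as disjoint. Let $Z$ be the set of triples $z=(q,p,c)$ with $p\sqsubseteq q$ and $c\in T^0_p$. By \eqref{eq:monotone}, each such triple determines a map
\[F_z\colon T^\varepsilon_q\to T^\varepsilon_p,\qquad F_z([w]_q)=[w]_p+c .\]
Fix a well-ordering $\prec$ of $Z$.

\begin{defn}
  The structure $M_\varepsilon$ has as its universe the disjoint union of $Z$ and the sorts $T^\varepsilon_q$ for $q\in Q$. Its relations are the unary predicate $Z$, the order $\prec$, and the ternary relation $R$, where $R(z,a,a')$ holds if and only if $z\in Z$, $a\in\dom F_z$ and $F_z(a)=a'$.
\end{defn}

The strategy for player~II can be described using the \emph{dominating topology} on $\Pi_0$, the analog of the topology associated with Hechler forcing. Its basic open sets are
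\[U(s,q)=\{y\in\Pi_0\mid s\subset y\text{ and }y(\alpha)\geq q(\alpha)\text{ for all }\alpha\geq\gamma(q)\},\]
where $q\in Q$ and $s\in\prod_{\alpha<\gamma(q)}\lambda_\alpha$. The set $U(s,q)$ determines $s$ and $q$, and $U(s',q')\subset U(s,q)$ holds exactly when
\begin{equation}\label{eq:inclusion}
  s\subset s'\quad\text{and}\quad(s'\cup q')(\alpha)\geq q(\alpha)\text{ for all }\alpha\geq\gamma(q).
\end{equation}
The intersection of a decreasing sequence of fewer than $\kappa$ basic open sets $U(s_i,q_i)$ is again basic. It is $U(s,q)$, where $s=\bigcup_i s_i$ and $q(\alpha)=\sup_i q_i(\alpha)$ for $\alpha\geq\dom s$. Since $\kappa<\lambda_0$, the same formulas produce a point in the intersection of a decreasing sequence of length $\kappa$. Thus the space is strong $\kappa$-Choquet in the sense of \cite{cs}, though its weight is much larger than $\kappa$.

\begin{prop}\label{prop:strategy}
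  Player~II has a winning strategy in $\EF_\kappa(M_0,M_1)$.
\end{prop}

\begin{proof}
  Let $U=U(s,q)$ be a basic open set. We identify $s$ with its graph, an element of $W$ whose columns $\alpha<\gamma(q)$ are singletons. Let $\varphi_U$ be the map which is the identity on $Z$, and which is given on each sort $T^0_p$ with $p\sqsubseteq q$ by
  \[\varphi_U(a)=a+[s]_p .\]
  It maps $T^0_p$ bijectively onto $T^1_p$. Its domain is closed under the maps $F_z$ and it commutes with them, so it is a partial isomorphism.

  If $U'=U(s',q')\subset U$, then by \eqref{eq:inclusion} we have $q\sqsubseteq q'$, and $s'\smallsetminus s$ is disjoint from $X_q$. Hence $s+s'\in N_q$, and it follows from \eqref{eq:monotone} that $\varphi_U\subset\varphi_{U'}$.

  Furthermore, given $U$ and any $p\in Q$, there is a basic $U(s',q')\subset U$ with $p\sqsubseteq q'$. Namely, let $\gamma=\max(\gamma(p),\gamma(q))$, let $s'=(s\cup q)\rest\gamma$, and let $q'(\alpha)=\max(p(\alpha),q(\alpha))$ for $\alpha\geq\gamma$.

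  Player~II now maintains a decreasing sequence of basic open sets, taking intersections at limit rounds. In each round she shrinks the current set $U$ so that $\varphi_U$ covers the element chosen by player~I, and she answers according to $\varphi_U$. All pairs played lie in the union of a chain of partial isomorphisms, so she wins.
\end{proof}

\section{Chains without upper bounds}

In this section we prove the main theorem. Fix a set $K$ of size $\kappa$, and let
\[A=M_0\oplus K,\qquad C=M_1\oplus K .\]
Until Theorem~\ref{thm:chain} has been proved, $I$ denotes an arbitrary $\kappa$-back-and-forth set for $A$ and $C$.

The strategy above makes no errors at all, because it remembers the function $q$ itself. A partial isomorphism, on the other hand, cannot tell $q$ from a function which differs from it at one coordinate. We will use this to make $I$ accept one error at a time, infinitely often. The first step is to see that members of $I$ act by translations.

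\begin{lem}\label{lem:translation}
  Every $f\in I$ fixes the elements of $Z$ in its domain, sends elements of $K$ to $K$, and sends elements of $T^0_q$ to $T^1_q$. If $f(0_q)=[w]_q$ and $p\sqsubseteq q$, then
  \[f(a)=a+[w]_p\qquad\text{for all }a\in T^0_p\cap\dom f .\]
\end{lem}

\begin{proof}
  The sets $Z$ and $K$ are preserved because they interpret predicates. Suppose that $z$ is the $\prec$-least element of $Z$ which is moved by a member of $I$ or by the inverse of one. By symmetry we may assume that $f(z)=z'\neq z$ for some $f\in I$. Since $f^{-1}$ moves $z'$, we have $z\prec z'$. Extend $f$ within $I$ so that $z$ is in its range. The preimage of $z$ then precedes $z$ and is moved, a contradiction.

  Since any $z\in Z$ can be added to the domain, it follows that each $f\in I$ preserves each of the binary relations $R(z,\cdot,\cdot)$. An element $a$ lies in the sort indexed by $q$ if and only if $R((q,q,0_q),a,a)$ holds, so sorts are preserved. Finally, $R((q,p,a),0_q,a)$ holds in $A$ for $a\in T^0_p$. Hence $R((q,p,a),[w]_q,f(a))$ holds in $C$, which is the displayed equation.
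\end{proof}

Next we separate the information carried by a member of $I$ into a bounded part, for which there are few possibilities, and a tail, which ranges over a highly directed set. Pigeonhole arguments of this kind were used by Debs \cite{debs} to defeat tactics in the Banach--Mazur game.

\begin{defn}
  A \emph{state} is a tuple $\sigma=(\alpha,w,r,e)$ such that:
  \begin{itemize}
  \item $\alpha<\kappa$, and $w\in W$ lies below $\alpha$;
  \item $r\in\prod_{\gamma\leq\eta<\alpha}\lambda_\eta$ for some $\gamma<\alpha$; and
  \item $e$ is a partial function from $K$ to $K$.
  \end{itemize}
  We call $\alpha$ the \emph{height} of $\sigma$. For $t\in\Pi_\alpha$, we say that $f\in I$ \emph{realizes} $(\sigma,t)$ if
  \[e\subset f\qquad\text{and}\qquad f(0_{r\cup t})=[w]_{r\cup t}.\]
  The state $\sigma$ is \emph{rich} if the set of $t$ such that some member of $I$ realizes $(\sigma,t)$ is cofinal in $(\Pi_\alpha,\leq)$.
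\end{defn}

In a state of height $\leq\beta$, each of $w$, $r$ and $e$ is a subset of size $\leq\kappa$ of a fixed set of size $\leq\nu_\beta$. Therefore
\begin{equation}\label{eq:count}
  \text{there are at most $\nu_\beta^{\,\kappa}<\lambda_\beta$ states of height $\leq\beta$.}
\end{equation}

\begin{lem}\label{lem:rich}
  There is $g\in\Pi_0$ with the following property. If $\sigma$ has height $\alpha$, and $(\sigma,t)$ is realized in $I$ for some $t\geq g\rest[\alpha,\kappa)$, then $\sigma$ is rich.
\end{lem}

\begin{proof}
  For each state $\sigma$ which is not rich, choose $t_\sigma$ such that $(\sigma,t)$ is not realized for any $t\geq t_\sigma$. Let $g(\beta)$ be the supremum of the values $t_\sigma(\beta)$, taken over such states of height $\leq\beta$. By \eqref{eq:count} and the regularity of $\lambda_\beta$, we have $g(\beta)<\lambda_\beta$. Since $g$ dominates each $t_\sigma$ on its whole domain, it is as required.
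\end{proof}

If $f\in I$ and $0_{o_{\beta+1}}\in\dom f$, then column $\beta$ of $f(0_{o_{\beta+1}})$ is a well-defined subset of $\lambda_\beta$ of odd size. We let $\val_\beta(f)$ denote its least element. This value does not change when $f$ is extended. The next lemma says that it can be kept under a fixed bound, provided we give up control of the tail at the single coordinate $\beta$.

\begin{lem}\label{lem:bound}
  There is $b\in\Pi_0$ with the following property. Suppose that $\sigma$ is a rich state of height $\alpha$, that $t\in\Pi_\alpha$, and that $\alpha\leq\beta<\kappa$. Then there are $f'\in I$ and $t'\in\Pi_\alpha$ such that:
  \begin{enumerate}
  \item $f'$ realizes $(\sigma,t')$;
  \item $t'(\eta)\geq t(\eta)$ for all $\eta\in[\alpha,\kappa)$ other than $\beta$; and
  \item $\val_\beta(f')$ is defined and less than $b(\beta)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix $\beta<\kappa$, a rich state $\sigma$ of height $\alpha\leq\beta$, and a function $u\in\prod_{\alpha\leq\eta<\beta}\lambda_\eta$. For each $v\in\Pi_{\beta+1}$, use richness to choose $f_v\in I$ which realizes $(\sigma,t_v)$ for some
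  \[t_v\geq u\cup\{(\beta,0)\}\cup v .\]
  After extending $f_v$, we may assume that $\val_\beta(f_v)$ is defined.

  We claim that there is $i<\lambda_\beta$ such that $\{v\mid\val_\beta(f_v)=i\}$ is cofinal in $\Pi_{\beta+1}$. Otherwise, for each $i<\lambda_\beta$ choose $v_i$ such that $\val_\beta(f_v)\neq i$ whenever $v\geq v_i$. Every factor of $\Pi_{\beta+1}$ is a regular cardinal greater than $\lambda_\beta$, so the $v_i$ have a common upper bound $v$. Then no value is left for $\val_\beta(f_v)$, a contradiction.

  Let $i(\beta,\sigma,u)$ be such an $i$. For fixed $\beta$ there are at most $\nu_\beta^{\,\kappa}$ pairs $(\sigma,u)$, so we may choose $b(\beta)<\lambda_\beta$ strictly greater than all of the ordinals $i(\beta,\sigma,u)$.

  Now let $\sigma$, $t$ and $\beta$ be as in the statement. Put $u=t\rest[\alpha,\beta)$, and choose $v\geq t\rest[\beta+1,\kappa)$ such that $\val_\beta(f_v)=i(\beta,\sigma,u)$. Then $f'=f_v$ and $t'=t_v$ satisfy the three conditions.
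\end{proof}

We fix $g$ and $b$ as in the last two lemmas. The map $f'$ in Lemma~\ref{lem:bound} was not chosen to extend any given member of $I$. Nevertheless, its further extensions can be forced to do so.

\begin{lem}\label{lem:step}
  For every $f\in I$ and all sufficiently large $\beta<\kappa$, there is $f''\in I$ such that $f\subset f''$ and $\val_\beta(f'')<b(\beta)$.
\end{lem}

\begin{proof}
  Since $f$ is small, there is $q\in Q$ such that $p\sqsubseteq q$ whenever $\dom f$ meets $T^0_p$. Increasing $q$ pointwise, we may assume that $q\geq g\rest[\gamma(q),\kappa)$. Choose $f^+\in I$ extending $f$ with $0_q\in\dom f^+$, and write $f^+(0_q)=[w]_q$. Choose $\alpha>\gamma(q)$ such that $w$ lies below $\alpha$, and let
  \[r=q\rest[\gamma(q),\alpha),\qquad t=q\rest[\alpha,\kappa),\qquad\sigma=(\alpha,w,r,f\rest K).\]
  Then $f^+$ realizes $(\sigma,t)$, so $\sigma$ is rich by Lemma~\ref{lem:rich}.

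  Given $\beta\geq\alpha$, take $f'$ and $t'$ from Lemma~\ref{lem:bound}, and let $q'=r\cup t'$. The function $q'$ has the same domain as $q$ and dominates it except possibly at $\beta$, so $q\sqsubseteq q'$. Using once more that $f$ is small, extend $f'$ to some $f''\in I$ with $\dom f\subset\dom f''$. Then $\val_\beta(f'')<b(\beta)$.

  It remains to check that $f''$ agrees with $f$ on $\dom f$. On $Z$ both maps are the identity, and on $K$ they agree because $f\rest K\subset f'$. Finally let $a\in T^0_p\cap\dom f$, so that $p\sqsubseteq q\sqsubseteq q'$. We have $f^+(0_q)=[w]_q$ and $f''(0_{q'})=[w]_{q'}$, and two applications of Lemma~\ref{lem:translation} give
  \[f(a)=f^+(a)=a+[w]_p=f''(a).\qedhere\]
\end{proof}

\begin{thm}\label{thm:chain}
  Every $\kappa$-back-and-forth set $I$ for $A$ and $C$ contains an increasing chain of length $\omega$ which has no upper bound in $I$.
\end{thm}

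\begin{proof}
  The function $b$ is itself an element of $Q$. Choose $f_0\in I$ with $0_b\in\dom f_0$, and write $f_0(0_b)=[w_0]_b$, where $w_0$ lies below $\alpha_0$. Applying Lemma~\ref{lem:step} repeatedly, we obtain a chain $f_0\subset f_1\subset\cdots$ in $I$ and ordinals $\alpha_0\leq\beta_0<\beta_1<\cdots$ such that
  \[i_n=\val_{\beta_n}(f_{n+1})<b(\beta_n)\qquad\text{for all }n<\omega .\]

  Suppose that $f\in I$ extends every $f_n$. Choose $\delta<\kappa$ greater than all $\beta_n$, and let $q=b\rest[\delta,\kappa)$. After extending $f$, we may assume that $f(0_q)=[w]_q$ for some $w\in W$. Since $b\sqsubseteq q$, Lemma~\ref{lem:translation} gives $[w]_b=[w_0]_b$, and so $(w+w_0)\cap X_b$ is finite.

  On the other hand, $o_{\beta_n+1}\sqsubseteq q$ for each $n$, so the same lemma gives $(\beta_n,i_n)\in w$. These infinitely many points all lie in $X_b$, and none of them lies in $w_0$. This is a contradiction.
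\end{proof}

We can now assemble the counterexample to transitivity.

\begin{thm}\label{thm:main}
  For every uncountable regular cardinal $\kappa$, there are structures $A$, $B$ and $C$ in a finite relational vocabulary such that:
  \begin{enumerate}
  \item the pairs $A,B$ and $B,C$ each have a $\kappa$-back-and-forth set which is closed under unions of chains of length $<\kappa$; and
  \item $A\not\simeq_{\kappa,\omega_1}C$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $A$ and $C$ be as above, and let $B=M_0\oplus\Theta$, where $|\Theta|=|M_0|+|M_1|$. Player~II wins $\EF_\kappa(M_0,M_0)$ by copying, and she wins $\EF_\kappa(M_0,M_1)$ by Proposition~\ref{prop:strategy}. Hence Theorem~\ref{thm:unfold} provides sets of the required kind from $B$ to $A$ and from $B$ to $C$. Inverting the maps in the first of these gives part~(1). Part~(2) is Theorem~\ref{thm:chain}.
\end{proof}

\begin{cor}\label{cor:logic}
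  If $\omega_1\leq\lambda\leq\kappa$, then $\simeq_{\kappa,\lambda}$ is not transitive. In particular, it is not the relation of elementary equivalence in any logic.
\end{cor}

\begin{proof}
  We have $A\simeq_{\kappa,\lambda}B\simeq_{\kappa,\lambda}C$ and $A\not\simeq_{\kappa,\lambda}C$, whereas satisfying the same sentences is always a transitive relation.
\end{proof}

\begin{cor}
  There are structures in a finite relational vocabulary for which player~II wins the Ehrenfeucht--Fra\"iss\'e game of length $\kappa$, but which have no $\kappa$-back-and-forth set in which all countable chains have upper bounds.
\end{cor}

\begin{proof}
  Player~II wins $\EF_\kappa(A,C)$ by copying the moves in $K$ and using Proposition~\ref{prop:strategy} for the others. Now apply Theorem~\ref{thm:chain}.
\end{proof}

Our structures have size at most $\mu^\kappa$, where $\mu=\sup_{\alpha<\kappa}\lambda_\alpha$. For $\kappa=\omega_1$ and under GCH, this is $\aleph_{\omega_1+1}$. There is thus a considerable gap between the counterexample and the positive result of \cite{vv}.

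\begin{question}
  Does ZFC prove that $\simeq_{\omega_1,\omega_1}$ fails to be transitive on structures of size at most $(2^{\aleph_0})^+$?
\end{question}

\section{Large partial isomorphisms}

Back-and-forth sets are also considered without any bound on the size of their members. In this section we show that transitivity fails for that definition as well, if arbitrary vocabularies are allowed. The idea is to turn the maps $F_z$ into function symbols, so that one element generates a large substructure.

Let $M^*_\varepsilon$ be the structure whose universe is the disjoint union of the sorts $T^\varepsilon_q$. It has a unary predicate for each sort, and for each $z\in Z$ a unary function which equals $F_z$ on $\dom F_z$ and is the identity elsewhere. With $K$ and $\Theta$ as before, let
\[A^*=M^*_0\oplus K,\qquad B^*=M^*_0\oplus\Theta,\qquad C^*=M^*_1\oplus K .\]
The substructure generated by an element of $T^0_q$ is the union of the sorts $T^0_p$ for $p\sqsubseteq q$. Since $a=F_{(q,p,a)}(0_q)$ for $a\in T^0_p$, every partial isomorphism from $A^*$ to $C^*$ satisfies the conclusion of Lemma~\ref{lem:translation}, with the clause about $Z$ omitted.

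Let us say that a nonempty set $I$ of partial isomorphisms from $A^*$ to $C^*$, of any sizes, is \emph{extendible} if for all $f\in I$ and $a\in A^*$ some extension of $f$ in $I$ has $a$ in its domain. This is implied by every version of the back-and-forth property.

\begin{lem}\label{lem:bounded}
  If $I$ is extendible and $f\in I$, then there is $q\in Q$ such that $p\sqsubseteq q$ whenever $\dom f$ meets $T^0_p$.
\end{lem}

\begin{proof}
  For $p\in Q$ let $Y_p=X_p\cup\{(\beta,i)\in\Omega\mid\beta<\gamma(p)\}$. Every element of $N_p$ has finite intersection with $Y_p$. We first observe the following.
  \begin{itemize}
  \item[$(*)$] If one member of $I$ sends $0_p$ to $[w]_p$ and $0_{p'}$ to $[w']_{p'}$, then $(w+w')\cap Y_p\cap Y_{p'}$ is finite.
  \end{itemize}
  Indeed, extend the map so that its domain contains $0_{p''}$ for some common upper bound $p''$ of $p$ and $p'$. If this element is sent to $[w'']_{p''}$, then $w+w''\in N_p$ and $w'+w''\in N_{p'}$, and $(*)$ follows.

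  For each $\delta<\kappa$, choose an extension of $f$ in $I$ whose domain contains $0_{o_\delta}$. Its value there has a representative $x_\delta$ which lies below $\delta$, and every column $\beta<\delta$ of $x_\delta$ is nonempty. Since each $\lambda_\beta$ is regular and greater than $\kappa$, there is $h\in\Pi_0$ such that $x_\delta\subset X_h$ for all $\delta<\kappa$. Choose one more extension of $f$ in $I$, which sends $0_h$ to $[v]_h$, say. Fix $\alpha$ such that $v$ lies below $\alpha$.

  Now suppose that $\dom f$ meets $T^0_p$. Then it contains $0_p$, and we write $f(0_p)=[w]_p$. By $(*)$ for $p$ and $o_\delta$, all but finitely many points of $x_\delta\cap Y_p$ belong to $w$. These points lie in $X_h$, so by $(*)$ for $p$ and $h$, all but finitely many of them belong to $v$. Hence $x_\delta\cap Y_p$ meets only finitely many columns $\beta\geq\alpha$.

  Let $E$ be the set of $\beta\in[\alpha,\kappa)$ such that either $\beta<\gamma(p)$ or $p(\beta)>h(\beta)$. If $\beta\in E\cap\delta$, then column $\beta$ of $x_\delta$ is nonempty and is contained in column $\beta$ of $Y_p$. Thus $E\cap\delta$ is finite for every $\delta<\kappa$. Since $\kappa$ has uncountable cofinality, $E$ is finite. It follows that $\gamma(p)<\alpha+\omega$ and that $p\sqsubseteq h\rest[\alpha+\omega,\kappa)$. The latter function does not depend on $p$, so we may take it as $q$.
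\end{proof}

\begin{thm}\label{thm:large}
  The pairs $A^*,B^*$ and $B^*,C^*$ each have a $\kappa$-back-and-forth set which is closed under unions of chains of length $<\kappa$. However, every extendible set of partial isomorphisms from $A^*$ to $C^*$ contains an increasing chain of length $\omega$ with no upper bound in the set.
\end{thm}

\begin{proof}
  Once $Z$ is removed from their domains, the maps $\varphi_U$ of Proposition~\ref{prop:strategy} are isomorphisms between substructures of $M^*_0$ and $M^*_1$. So player~II wins $\EF_\kappa(M^*_0,M^*_1)$, and the first statement follows from Theorem~\ref{thm:unfold} as before.

  For the second, let $I$ be extendible. The count \eqref{eq:count} already allows for all partial functions from $K$ to $K$. The proofs of Lemmas~\ref{lem:rich} and~\ref{lem:bound} only add one element to a domain at a time, so they apply to $I$.

  In Lemma~\ref{lem:step} the smallness of $f$ was used twice. The first use was to find the bound $q$, which is now provided by Lemma~\ref{lem:bounded}. The second was to extend $f'$ so as to cover $\dom f$. But now $\dom f'$ is a substructure which contains $0_{q'}$, and hence it contains $T^0_p$ for every $p\sqsubseteq q'$. It also contains $K\cap\dom f$. Therefore $\dom f\subset\dom f'$, and we may take $f''=f'$.

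  Thus Lemma~\ref{lem:step} holds for $I$. The proof of Theorem~\ref{thm:chain} otherwise uses only one-element extensions, and so it produces the required chain.
\end{proof}

Since $\kappa$ may be taken as large as we like, Theorem~\ref{thm:large} refutes transitivity for each version of the relation without a size bound in which at least the countable chains are required to have upper bounds.

Theorem~\ref{thm:main} has a finite vocabulary and a bound on the size of the maps, while Theorem~\ref{thm:large} has no such bound and a large vocabulary. Our argument does not achieve both at once, since in Lemma~\ref{lem:step} we must be able to cover the domain of one member of $I$ by extending another.

\begin{question}
  Is there an example as in Theorem~\ref{thm:large} whose vocabulary is countable?
\end{question}

\end{document}
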